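\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cart}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\title{On the Classification of BPS Equations of Generalized Yang-Mills-Higgs Models with $\theta$-term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Yang-Mills-Higgs models with any compact simple gauge group, in which the gauge coupling $w$, the $\theta$-term coupling $H$ and the scalar metric $G$ are matrices depending on the Higgs field and on position. We find all first-order systems that give the field strength as a function of $x$, $\Phi$ and $D_i\Phi$, with $D_0\Phi=0$, and imply the field equations without additional constraints. Linearity, rotational symmetry and vanishing stress are not assumed. Under a bound on $w$ that is automatic for position-independent couplings, every such system is $E_i+\ii B_i=(c-H-\ii w)^{-1}D_iZ$, where $c$ is a real constant and $Z$ is a redefined Higgs field. We give necessary and sufficient conditions on the couplings, and the saturated energy bound. A model admits at most two values of $c$ unless it is the ordinary one. For $SU(2)$ with scalar couplings we prove, without any ansatz, that the equations of Mulyanto, Fadhilla and Atmaja have a magnetically charged solution if and only if $H+\ii w$ stays on a hyperbolic geodesic ending at $c$. For constant $H$ they therefore contain no generalized dyons. With matrix couplings we obtain exact dyons whose electric field changes sign.
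\end{abstract}

\section{Introduction}

Particles with both electric and magnetic charge, named dyons by Schwinger~\cite{Schwinger}, occur as smooth classical solutions of spontaneously broken gauge theories. In the $SU(2)$ Yang-Mills-Higgs (YMH) model they were found by Julia and Zee~\cite{JZ}, shortly after the monopole of 't~Hooft and Polyakov~\cite{tHooft,Polyakov}. When the potential vanishes they are known in closed form~\cite{PS}, and they obey first-order equations which saturate an energy bound~\cite{Bogomolny}. A $\theta$-term shifts their electric charge~\cite{Witten}.

Much work has been done on which deformations of the model keep this first-order structure. For monopoles it survives when the gauge and Higgs kinetic terms are multiplied by mutually inverse factors $w$ and $G$. These may be functions of the Higgs field~\cite{Casana}, matrices~\cite{FM}, or functions of both the Higgs field and the radial coordinate~\cite{SM}. Dyons were studied with the BPS Lagrangian method in~\cite{AP,Atmaja}. Atmaja~\cite{Atmaja} showed that his dyon equations force $w$ and $G$ to be constant within the Julia-Zee ansatz. He left open whether another ansatz, or a more general BPS Lagrangian, could give generalized dyons.

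Mulyanto, Fadhilla and Atmaja~\cite{MFA} added a $\theta$-term with a Higgs-dependent coupling $H$. From a BPS Lagrangian with eight free functions, and the requirement of vanishing stress, they obtained
\begin{equation}\label{MFA1}
E_i=(\sin\gamma-H\cos\gamma)\frac{G}{w}D_i\Phi,\qquad B_i=\cos\gamma\;G\,D_i\Phi,\qquad D_0\Phi=0,
\end{equation}
where $\gamma$ is a constant, the potential is zero, and
\begin{equation}\label{MFA2}
G=\frac{w}{w^2\cos^2\gamma+(\sin\gamma-H\cos\gamma)^2}.
\end{equation}
The functions $w$ and $H$ are left free there, and the existence of solutions is not established. Varying $\theta$-terms also occur in supersymmetric theories. Chalmers, Ro\v{c}ek and von Unge~\cite{CRU} derived BPS equations for the $\mathcal N=2$ effective action, whose couplings are the Hessian of a prepotential. In the Janus theory of Gaiotto and Witten~\cite{GW} the complex coupling depends on one coordinate and moves on a semicircle. Its BPS dyons were studied in~\cite{CXL,KKL}. Each of these works starts from a chosen completion of squares, a chosen BPS Lagrangian, or a supersymmetry.

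In this article we start instead from an arbitrary first-order system and determine when it works, for any compact simple gauge group and for matrix couplings that depend on the Higgs field and on position. The answer, Theorem~\ref{thm:main}, is a necessary and sufficient condition. We then construct finite-energy solutions (Theorem~\ref{thm:exist}) and decide exactly when \eqref{MFA1} has a magnetically charged solution (Theorem~\ref{thm:scalar}). Finally we show that only the ordinary model has Bogomolny equations for three different ratios of electric to magnetic charge (Theorem~\ref{thm:three}).

\section{Generalized Yang-Mills-Higgs Model}

Let $\g$ be a compact simple Lie algebra with invariant inner product $\ip{\cdot}{\cdot}$. The fields $A_\mu$ and $\Phi$ take values in $\g$. We write $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$, $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$, $E_i=F_{0i}$ and $B_i=\frac12\epsilon_{ijk}F_{jk}$. The Lagrangian density is
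\begin{equation}\label{L}
\mathcal L=\tfrac12\ip{E_i}{wE_i}-\tfrac12\ip{B_i}{wB_i}+\ip{E_i}{HB_i}
+\tfrac12\ip{D_0\Phi}{GD_0\Phi}-\tfrac12\ip{D_i\Phi}{GD_i\Phi}-V .
\end{equation}
Here $w,H,G$ are symmetric matrices acting on $\g$, with $w,G>0$. They depend smoothly and gauge covariantly on $(x,\Phi)\in\R^3\times\g$, and $V(x,\Phi)$ is smooth and gauge invariant.

We call the model \emph{homogeneous} if nothing depends explicitly on $x$. In that case \eqref{L} is the general Lorentz and gauge invariant polynomial of degree two in $F_{\mu\nu}$ and $D_\mu\Phi$. We speak of \emph{scalar couplings} if $w,H,G$ are multiples of the identity. The model of~\cite{MFA} is the homogeneous $SU(2)$ model with scalar couplings, with the gauge charge set to one.

By Schur's lemma every covariant matrix is a multiple of the identity at $\Phi=0$. We assume throughout that
\begin{equation}\label{bounded}
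0<\inf_x w(x,0)\le\sup_x w(x,0)<\infty ,
\end{equation}
which is automatic for homogeneous models.

Let $\Pi_i=wE_i+HB_i$ be the momentum conjugate to $A_i$, and let $K_i=wB_i-HE_i$. The Bianchi identities and the Euler-Lagrange equations are
\begin{subequations}\label{eom}
\begin{align}
D_iB_i&=0,\label{divB}\\
D_0B_i-\epsilon_{ijk}D_jE_k&=0,\label{faraday}\\
D_0\Pi_i+\epsilon_{ijk}D_jK_k+[\Phi,GD_i\Phi]&=0,\label{ampere}\\
D_i\Pi_i+[\Phi,GD_0\Phi]&=0,\label{gauss}\\
\ip{\zeta}{D_i(GD_i\Phi)-D_0(GD_0\Phi)}+\partial_\zeta\mathcal L&=0\quad\text{for all }\zeta\in\g .\label{higgs}
\end{align}
\end{subequations}
For a function of $(x,\Phi)$, the symbol $\partial_\zeta$ is the derivative in $\Phi$ along $\zeta$, and $\partial_i$ is the explicit derivative in $x^i$. In \eqref{higgs}, $\partial_\zeta$ acts only on $w,H,G,V$. The Jacobian in $\Phi$ of a covariant $\g$-valued function $Y(x,\Phi)$ is written $Y'$, so that $D_iY=\partial_iY+Y'D_i\Phi$.

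For real $c$ we define the complex symmetric matrices
\begin{equation}
\tau=H+\ii w,\qquad \sigma=(c-\tau)^{-1}.
\end{equation}
The inverse exists because $w>0$. From $\sigma-\bar\sigma=2\ii\,\bar\sigma w\sigma$ and the imaginary part of $(c-\tau)\sigma=1$ we get
\begin{equation}\label{sigma}
\im\sigma=\bar\sigma w\sigma=\left(w+(c-H)w^{-1}(c-H)\right)^{-1},\qquad \re\sigma=w^{-1}(c-H)\im\sigma .
\end{equation}

We shall use some consequences of covariance. Write $\g=\cart\oplus\bigoplus_{\nu>0}\g_\nu$, where $\cart$ is a Cartan subalgebra and $\g_\nu=\g_{-\nu}$ is the real plane of the root $\nu$. For $\Phi\in\cart$, the operator $[\Phi,\cdot\,]$ acts on $\g_\nu$ as $\nu(\Phi)$ times a quarter turn. We identify roots with vectors in $\cart$, and call $\Phi\in\cart$ regular if no $\nu(\Phi)$ vanishes. Conjugates of regular elements are dense, so covariant identities need only be checked at regular $\Phi\in\cart$. Infinitesimally, covariance of a vector $Y$ and of a matrix $M$ reads
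\begin{equation}\label{cov}
Y'[\xi,\Phi]=[\xi,Y],\qquad (\partial_{[\xi,\Phi]}M)\,q=[\xi,Mq]-M[\xi,q].
\end{equation}

\begin{itemize}
\item[(C1)] By \eqref{cov}, $Y$ commutes with everything that commutes with $\Phi$. Thus $[Y,\Phi]=0$, $Y(x,0)=0$, and $Y\in\cart$ when $\Phi\in\cart$.

\item[(C2)] For $\Phi\in\cart$ a covariant matrix $M$ commutes with the maximal torus. It therefore preserves $\cart$ and acts on each $\g_\nu\cong\mathbb C$ as a complex number $M_\nu$. Hence $M[Nq,\Phi]=N[Mq,\Phi]$ for any two covariant matrices and any $q\in\g$. The number $M_\nu$ is real if $M$ is symmetric. It is also real if $M=Y'$, since \eqref{cov} gives $Y'_\nu=\nu(Y)/\nu(\Phi)$.

\item[(C3)] Let $\Phi\in\cart$ be regular, $0\neq\xi\in\g_\nu$ and $q=[\xi,\Phi]\in\g_\nu$. Then $\hat\nu=[\xi,q]$ is a nonzero multiple of $\nu$. If $M_\nu$ is real, \eqref{cov} gives $(\partial_qM)q=(M_\nu-M)\hat\nu$.

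\item[(C4)] Since $\g$ is simple, the roots span $\cart$, and any two are joined by a chain of roots in which neighbours are not orthogonal. If two roots are neither orthogonal nor proportional, their sum or their difference is a root.
\end{itemize}

\section{General BPS Equations}

Put $p_i=D_i\Phi$ and consider the first-order system
\begin{equation}\label{system}
E_i=e_i(x,\Phi,p_1,p_2,p_3),\qquad B_i=b_i(x,\Phi,p_1,p_2,p_3),\qquad D_0\Phi=0,
\end{equation}
where $e_i$ and $b_i$ are arbitrary smooth gauge covariant functions. We write $\pi_i=we_i+Hb_i$ and $k_i=wb_i-He_i$. On a solution of \eqref{system},
\begin{equation}\label{jets}
D_0p_i=[e_i,\Phi],\qquad D_ip_j=s_{ij}+\tfrac12\epsilon_{ijk}[b_k,\Phi],\qquad s_{ij}=s_{ji}.
\end{equation}
Substituting \eqref{system} and \eqref{jets} into \eqref{eom} gives five algebraic equations in $(x,\Phi,p,s)$, each affine in $s$. These are the constraint equations.

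We call \eqref{system} a \emph{Bogomolny system} if, for every $(x,\Phi,p)$, equation \eqref{divB} has a solution $s$, and each such solution satisfies the other four equations. This makes precise the usual requirement that the first-order equations imply the field equations with no additional constraint. In the ordinary model, for example, \eqref{divB} becomes $D_iD_i\Phi=0$ and the rest follows from it.

\subsection{Constraint Equations}

Throughout this subsection \eqref{system} is a Bogomolny system.

\subsubsection{Terms with second derivatives}

Fix $(x,\Phi,p)$. The differences of solutions $s$ of \eqref{divB} form a linear space $\mathcal S$ of codimension at most $\dim\g$. Equation \eqref{higgs} contains $s$ only through $Gs_{ii}$, so $s_{ii}=0$ on $\mathcal S$. This condition has codimension $\dim\g$, and hence $\mathcal S=\{s:s_{ii}=0\}$.

By \eqref{jets}, $D_0b_i$ and $D_0\pi_i$ do not contain $s$. Equations \eqref{faraday} and \eqref{ampere} therefore give
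\begin{equation}
\epsilon_{ijk}\frac{\partial f_k}{\partial p_l}s_{jl}=0\qquad\text{for all }s\in\mathcal S,
\end{equation}
for both $f=e$ and $f=k$. Fix the two Lie algebra indices of $\partial f_k/\partial p_l$. What remains is a $3\times3$ matrix $M$ such that $M\Sigma$ is symmetric for every traceless symmetric $\Sigma$. Diagonal $\Sigma$ show that $M$ is diagonal, and off-diagonal $\Sigma$ show that its diagonal entries are equal.

Thus $\partial f_k/\partial p_l=\delta_{kl}N$ for a matrix $N$ on $\g$. In particular $f_1$ is independent of $p_2,p_3$ and $f_2$ is independent of $p_1,p_3$. So $N=\partial f_1/\partial p_1=\partial f_2/\partial p_2$ is independent of $p$. Since $b_i=w^{-1}(k_i+He_i)$, all four fields are affine in $p$:
\begin{equation}\label{affine}
e_i=\alpha p_i+e_i^0,\qquad b_i=\beta p_i+b_i^0,\qquad k_i=\eta p_i+k_i^0,\qquad \pi_i=\varpi p_i+\pi_i^0 .
\end{equation}
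The coefficients are covariant functions of $(x,\Phi)$, with $\eta=w\beta-H\alpha$ and $\varpi=w\alpha+H\beta$. Equation \eqref{divB} now contains $s$ only through $\beta s_{ii}$, so the form of $\mathcal S$ shows that $\beta$ is invertible.

\subsubsection{The Bianchi identity}

To an expression $f_i=Np_i+f_i^0$ we associate the $\g$-valued one-form $\omega_f=N\,d\Phi+f_i^0dx^i$ on $\R^3\times\g$. Let $v_j$ be the tangent vector $(\partial/\partial x^j,p_j)$. For cyclic $(i,j,l)$, equations \eqref{jets} and (C1) give
\begin{equation}\label{curl}
D_jf_l-D_lf_j=d\omega_f(v_j,v_l)+N[\beta p_i,\Phi],\qquad D_0f_i=N[\alpha p_i,\Phi].
\end{equation}
By (C2) the commutator terms cancel in \eqref{faraday}, which becomes $d\omega_e(v_j,v_l)=0$. As $p$ and the indices vary, the bivectors $v_j\wedge v_l$ span $\Lambda^2(\R^3\oplus\g)$. Hence $\omega_e$ is closed, so $\omega_e=dY$ with $Y(0,0)=0$. This primitive is unique and therefore covariant. We have found
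\begin{equation}\label{eY}
e_i=D_iY,\qquad \alpha=Y' .
\end{equation}

\subsubsection{The Euler-Lagrange equations}

\paragraph{For $A_i$.} By \eqref{curl}, equation \eqref{ampere} reads
\begin{equation}\label{ampere2}
d\omega_k(v_j,v_l)+\varpi[\alpha p_i,\Phi]+\eta[\beta p_i,\Phi]-[Gp_i,\Phi]=0 .
\end{equation}
The first term does not contain $p_i$. Setting $p_i=0$ and arguing as above, we obtain a covariant function $X(x,\Phi)$ with
\begin{equation}\label{kX}
k_i=D_iX,\qquad \eta=X' .
\end{equation}
By (C2), $\alpha_\nu$ and $\eta_\nu$ are real, and hence so are $\beta_\nu$ and $\varpi_\nu$. The rest of \eqref{ampere2} says that $G_\nu=\varpi_\nu\alpha_\nu+\eta_\nu\beta_\nu=w_\nu(\alpha_\nu^2+\beta_\nu^2)$. That is,
\begin{equation}\label{Snu}
S_\nu=0\ \text{ for every root},\qquad\text{where}\quad S=G-\alpha^Tw\alpha-\beta^Tw\beta .
\end{equation}

\paragraph{For $A_0$.} Write $\pi_i=\kappa b_i+m_i$, where $\kappa=\varpi\beta^{-1}$ and $m_i=m_i(x,\Phi)$. Given \eqref{divB}, the Gauss law \eqref{gauss} is
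\begin{equation}\label{gauss2}
(\partial_i\kappa+\partial_{p_i}\kappa)(\beta p_i+b_i^0)+\partial_im_i+m_i'p_i=0 .
\end{equation}
Its part of degree two in $p$ is $(\partial_q\kappa)\beta q=0$ for all $q\in\g$. With $q$ as in (C3) this gives $\beta_\nu(\kappa_\nu-\kappa)\hat\nu=0$. So each root $\nu$ is an eigenvector of $\kappa$ with eigenvalue $\kappa_\nu$. Two independent eigenvectors whose sum or difference is an eigenvector have the same eigenvalue. By (C4), $\kappa$ is therefore a real multiple $c(x,\Phi)$ of the identity. Then $(\partial_qc)\beta q=0$ for all $q$, so $c=c(x)$. The parts of \eqref{gauss2} of degree one and zero are
\begin{equation}\label{gauss3}
m_i'=-(\partial_ic)\,\beta,\qquad (\partial_ic)\,b_i^0+\partial_im_i=0 .
\end{equation}

Define $Z=X+cY$. Since $(c-\tau)(e_i+\ii b_i)=(k_i+ce_i)+\ii(cb_i-\pi_i)$, we have
\begin{equation}\label{pre}
e_i+\ii b_i=\sigma\left(D_iZ-Y\partial_ic-\ii m_i\right).
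\end{equation}
The terms linear in $p$ give $\alpha+\ii\beta=\sigma Z'$. In particular $Z'$ is invertible, because $\beta$ is.

To show that $c$ is constant we expand about $\Phi=0$. Write $w(x,0)=w_0$, $\sigma(x,0)=a+\ii\mu$ and $Z'(x,0)=\lambda\ne0$, all scalar functions of $x$. To first order in $\Phi$,
\[
Z=\lambda\Phi,\qquad Y=a\lambda\Phi,\qquad m_i=-\mu\lambda(\partial_ic)\Phi .
\]
To the same order, the part of \eqref{pre} that does not contain $p$ is
\[
\partial_i(a\lambda)\Phi+\ii b_i^0=\left[(a+\ii\mu)\partial_i\lambda-\lambda(a^2+\mu^2)\partial_ic\right]\Phi .
\]
Hence $\partial_ia=-(a^2+\mu^2)\partial_ic$ and $b_i^0=\mu(\partial_i\lambda)\Phi$. The second equation in \eqref{gauss3} becomes $\partial_i(\mu\,\partial_ic)=0$. Since $\mu=w_0(a^2+\mu^2)$ by \eqref{sigma}, this is
\begin{equation}
\partial_i(w_0\,\partial_ia)=0\qquad\text{on }\R^3 .
\end{equation}
By \eqref{bounded} the equation is uniformly elliptic, and $|a|\le|\sigma(x,0)|\le1/w_0$ is bounded. A bounded entire solution of a uniformly elliptic equation in divergence form is constant, by Moser's Harnack inequality~\cite{Moser}. So $a$ and $c$ are constant. Then $m_i'=0$, and $m_i=0$ by (C1). We conclude that
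\begin{equation}\label{post}
\pi_i=cb_i,\qquad e_i+\ii b_i=\sigma D_iZ .
\end{equation}
By \eqref{sigma}, it follows that $\ip{e_i}{we_i}+\ip{b_i}{wb_i}=\ip{D_iZ}{\im\sigma\,D_iZ}$.

\paragraph{For $\Phi$.} Here we split the Lagrangian in the manner of the BPS Lagrangian method~\cite{AP,Atmaja}. For arbitrary fields put $\hat E_i=E_i-e_i$ and $\hat B_i=B_i-b_i$. Expanding \eqref{L} gives the identity
\begin{align}
\mathcal L={}&\tfrac12\ip{\hat E_i}{w\hat E_i}-\tfrac12\ip{\hat B_i}{w\hat B_i}+\ip{\hat E_i}{H\hat B_i}+\tfrac12\ip{D_0\Phi}{GD_0\Phi}\nonumber\\
&+\ip{E_i-D_iY}{cb_i}-\ip{B_i}{D_iX}-R,\label{split}\\
R={}&\tfrac12\ip{p_i}{Gp_i}+V-\tfrac12\ip{D_iZ}{\im\sigma\,D_iZ}
\equiv\tfrac12\ip{p_i}{Sp_i}+\ip{\ell_i}{p_i}+R^0 .\label{R}
\end{align}
The last equality defines $\ell_i(x,\Phi)$ and $R^0(x,\Phi)$.

Now vary $\Phi$ and then impose \eqref{system}. The first line of \eqref{split} is quadratic in vanishing quantities and does not contribute. After integration by parts the next two terms give $\ip{c\,\delta Y+\delta X}{D_ib_i}$, which vanishes by \eqref{divB}. So \eqref{higgs} reduces to the Euler-Lagrange equation of $R$,
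\begin{equation}\label{ELR}
\ip{\zeta}{D_i(Sp_i+\ell_i)}-\partial_\zeta R=0 .
\end{equation}
We eliminate $s_{ii}$ with \eqref{divB}. The terms of degree two in $p$ then give
\begin{equation}\label{deg2}
\ip{\zeta}{(\partial_{p_i}S)p_i-S\beta^{-1}(\partial_{p_i}\beta)p_i}-\tfrac12\ip{p_i}{(\partial_\zeta S)p_i}=0 .
\end{equation}
Take $\zeta\in\cart$, $p_1=q$ as in (C3), and $p_2=p_3=0$. The last term vanishes by \eqref{Snu}. Also $(\partial_qS)q=-S\hat\nu$ and $(\partial_q\beta)q=(\beta_\nu-\beta)\hat\nu$. So \eqref{deg2} becomes $\beta_\nu S\beta^{-1}\hat\nu=0$. The roots span $\cart$, hence $S$ vanishes on $\cart$ as well, and
\begin{equation}\label{S0}
S=0 .
\end{equation}
What remains of \eqref{ELR} is
\[
\ip{\zeta}{\partial_i\ell_i+\ell_i'p_i}-\ip{\ell_i'\zeta}{p_i}-\partial_\zeta R^0=0 .
\]
Each $\ell_i'$ is therefore symmetric, so $\ell_i$ is the $\Phi$-gradient of an invariant function $W_i(x,\Phi)$. Moreover $R^0-\partial_iW_i$ depends only on $x$ and can be absorbed into $W_1$. Thus $R$ is a total derivative,
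\begin{equation}\label{RW}
R=\frac{dW_i}{dx^i}\equiv\partial_iW_i+\partial_{p_i}W_i .
\end{equation}

\subsection{Energy Momentum Tensor}

The energy density of \eqref{L} is
\[
T_{00}=\tfrac12\ip{E_i}{wE_i}+\tfrac12\ip{B_i}{wB_i}+\tfrac12\ip{D_0\Phi}{GD_0\Phi}+\tfrac12\ip{p_i}{Gp_i}+V .
\]
We use \eqref{R}, \eqref{RW} and the identity $\ip{E_i}{we_i}+\ip{B_i}{wb_i}=\ip{\Pi_i}{D_iY}+\ip{B_i}{D_iX}$. By (C1), the Gauss law implies $\ip{Y}{D_i\Pi_i}=0$. So every configuration obeying the Gauss law satisfies
\begin{align}
T_{00}={}&\tfrac12\ip{\hat E_i}{w\hat E_i}+\tfrac12\ip{\hat B_i}{w\hat B_i}+\tfrac12\ip{D_0\Phi}{GD_0\Phi}\nonumber\\
&+\frac{d}{dx^i}\Big(\ip{Z}{B_i}+\ip{Y}{\Pi_i-cB_i}+W_i\Big).
\end{align}
The energy in any ball $\Omega$ is therefore bounded by surface terms,
\begin{equation}\label{bound}
\int_\Omega T_{00}\,d^3x\ \ge\ \oint_{\partial\Omega}\Big(\ip{Z}{B_i}+\ip{Y}{\Pi_i-cB_i}+W_i\Big)dS_i ,
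\end{equation}
with equality exactly when \eqref{system} holds in $\Omega$.

\subsection{Bogomolny's Equations}

Comparing \eqref{eY} with \eqref{post}, and writing out \eqref{RW}, we have obtained two conditions on the couplings:
\begin{align}
dY&=\re\sigma\;dZ\qquad\text{on }\R^3\times\g,\label{I}\\
\tfrac12\ip{D_i\Phi}{GD_i\Phi}+V&=\tfrac12\ip{D_iZ}{\im\sigma\,D_iZ}+\frac{dW_i}{dx^i}\qquad\text{identically in }(x,\Phi,p).\label{II}
\end{align}

They are also sufficient. Suppose they hold with a constant $c$, and define $e_i+\ii b_i=\sigma D_iZ$. The quadratic part of \eqref{II} is $G=Z'^T\im\sigma\,Z'$. Hence $Z'$ and $\beta=\im\sigma\,Z'$ are invertible, \eqref{divB} can be solved for $s_{ii}$, and $S=0$. Multiplying the definition by $c-\tau$ and using \eqref{I} gives
\[
e_i=D_iY,\qquad k_i=D_i(Z-cY),\qquad \pi_i=cb_i .
\]
The last relation gives \eqref{gauss}. Equations \eqref{faraday} and \eqref{ampere} follow from \eqref{curl} and \eqref{ampere2}. Equation \eqref{higgs} reduces to \eqref{ELR}, which holds because $R$ is a total derivative.

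The function $Z$ can be read off from the couplings. On a root plane $G_\nu=(Z'_\nu)^2\,w_\nu/|c-\tau_\nu|^2$. The functions $Z'_\nu$ have no zeros on $\R^3\times\cart$, and they coincide at $\Phi=0$. Up to one overall sign, (C2) and \eqref{I} therefore give
\begin{equation}\label{roots}
\nu(Z)=\nu(\Phi)\sqrt{G_\nu/w_\nu}\;|c-\tau_\nu|,\qquad \nu(Y)=\re\sigma_\nu\;\nu(Z).
\end{equation}
In a homogeneous model $Z$ and $Y$ are thus independent of $x$. Then $R=V$, and \eqref{ELR} says that $V$ is constant. We have proved our main result.

\begin{theorem}\label{thm:main}
The model \eqref{L}, subject to \eqref{bounded}, has a Bogomolny system if and only if \eqref{I} and \eqref{II} hold for some real constant $c$, covariant functions $Y,Z$ and invariant functions $W_i$. Every Bogomolny system has the form
\begin{equation}\label{BPS}
E_i+\ii B_i=(c-H-\ii w)^{-1}D_iZ,\qquad D_0\Phi=0 .
\end{equation}
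It is determined by $c$ up to $Z\to-Z$, and its solutions saturate \eqref{bound}. For a homogeneous model the conditions are
\begin{equation}\label{hom}
\re\sigma\;Z'=Y',\qquad G=Z'^T\im\sigma\;Z',\qquad V=\text{constant}.
\end{equation}
\end{theorem}

The conditions can be solved explicitly. Since $Z'$ is invertible, $Z$ may be used locally as the Higgs field. Equation \eqref{I} then says that $Y$ depends on $Z$ alone and has the symmetric Jacobian $\re\sigma$. So $Y$ is the gradient $\nabla U$ of an invariant function, and $\re\sigma$ is its Hessian $U''$. Up to this redefinition and a total derivative, the models with a Bogomolny system are
\begin{equation}\label{normal}
H+\ii w=c-\big(U''(\Phi)+\ii\,G(x,\Phi)\big)^{-1},\qquad V=0,
\end{equation}
where the invariant function $U$ and the covariant matrix $G>0$ are restricted only by \eqref{bounded}.

Only the magnetic half of \eqref{BPS} has to be solved. If time-independent fields $(A_i,\Phi)$ obey
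\begin{equation}\label{mag}
B_i=\im\sigma\,D_iZ,
\end{equation}
then $A_0=-Y$ gives $E_i=D_iY$ and $D_0\Phi=0$, and hence a solution of all of \eqref{eom}. The constant $c$ is the ratio of canonical electric flux to magnetic flux, $\Pi_i=cB_i$. Equivalently
\begin{equation}\label{witten}
E_i=w^{-1}(c-H)B_i ,
\end{equation}
so Witten's shift holds pointwise, for constant or varying $H$. In a homogeneous model with $V=0$ the stress is $T_{ij}=\ip{p_i}{Sp_j}-\frac12\delta_{ij}\ip{p_k}{Sp_k}$. Its vanishing, which is imposed in~\cite{Atmaja,MFA}, follows here from \eqref{S0}.

Assumption \eqref{bounded} cannot be dropped. Take $w=\exp(x^3)$, $G=2/w$ and $H=V=0$. Direct substitution shows that $E_i=D_i(\Phi/w)$, $B_i=w^{-1}D_i\Phi$, $D_0\Phi=0$ is a Bogomolny system. For it $\Pi_i=wB_i-\delta_{i3}\Phi$, which is not a constant multiple of $B_i$.

\section{Generalized BPS Monopoles and Dyons}

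\subsection{BPS monopoles and the magnetic equation}\label{sec:exist}

By \eqref{witten}, a Bogomolny system has $e_i\equiv0$ exactly when $H=c$. Then \eqref{normal} reduces to $Gw=1$. The relation used in~\cite{Casana,FM,SM} is thus the only possibility for monopoles in the model \eqref{L}, up to a field redefinition and a total derivative.

In the form \eqref{normal}, monopoles and dyons share the magnetic equation $B_i=GD_i\Phi$. We now solve it for homogeneous models in which $G$ lies between two positive multiples of the identity. We use the standard embedding of a hedgehog along a root~\cite{Bais}. For a phase-plane analysis of power-law scalar couplings in $SU(2)$, see~\cite{SM}.

Fix $\Phi_\infty\in\cart$ and a root with $\nu(\Phi_\infty)>0$. Choose $T_1,T_2\in\g_\nu$ and $T_3\in\cart$ with $[T_a,T_b]=\epsilon_{abc}T_c$ and $\nu(T_3)=1$. Let $\varphi(h)\in\cart$ be the curve through $\Phi_\infty$ that solves
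\[
\frac{d\varphi}{dh}=G(\varphi)^{-1}T_3 .
\]
It exists for all $h$, and $d\nu(\varphi)/dh=\ip{T_3}{G^{-1}T_3}/\ip{T_3}{T_3}$ lies between positive constants. We may therefore arrange that $\nu(\varphi(0))=0$ and $\varphi(h_\infty)=\Phi_\infty$ with $h_\infty>0$.

Put $N(h)=G_\nu(\varphi(h))\,\nu(\varphi(h))$, so that $0<N(h)\le Ch$ for $h>0$. The element $\varphi(0)$ commutes with all three $T_a$, so $G(\varphi(0))$ commutes with the rotations they generate. Hence $GT_3=G_\nu T_3$ at $h=0$, and $N(h)=h+O(h^2)$.

With $r=|x|$, $\hat x=x/r$ and $n=-\hat x^aT_a$, take
\begin{equation}
A_i=(P(r)-1)[n,\partial_in],\qquad \Phi=\varphi+\nu(\varphi)(n-T_3),\qquad\varphi=\varphi(h(r)).
\end{equation}
Then
\[
B_i=\frac{1-P^2}{r^2}\hat x^i n-\frac{dP}{dr}\partial_in,\qquad GD_i\Phi=\frac{dh}{dr}\hat x^i n+N(h)P\,\partial_in .
\]
Set $P=e^{-ry/2}$ and let a dot denote $r\,d/dr$. The magnetic equation becomes the autonomous system
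\begin{equation}\label{ode}
\dot r=r,\qquad \dot h=\frac{1-e^{-ry}}{r},\qquad \dot y=2N(h)-y,
\end{equation}
which is smooth at $r=0$.

The origin is a hyperbolic fixed point with eigenvalues $1,1,-2$. Its unstable manifold is tangent to the plane $y=h$ and contains the line $h=y=0$. Near the origin it is therefore a graph $y=h(1+O(|r|+|h|))$. Consider the orbits on it through $(r,h)=\varepsilon(\cos\vartheta,\sin\vartheta)$, for small fixed $\varepsilon$ and $0\le\vartheta\le\pi/2$. Along them $h,y\ge0$ and $0\le\dot h\le y$. Since $N(h)\le Ch$, they exist for all values of the flow parameter.

For $\vartheta<\pi/2$ we have $0\le dh/dr\le r^{-2}$. So $h$ has a limit $h_\vartheta$ with $0\le h_\vartheta-h(r)\le1/r$. This limit is continuous in $\vartheta$ and vanishes at $\vartheta=0$. For $\vartheta=\pi/2$ the orbit stays in $r=0$, where $\dot h=y$. There $h$ is unbounded, since a finite limit $h_*$ would give $\dot h=y\to2N(h_*)>0$. By continuous dependence on initial data and monotonicity of $h$, we get $h_\vartheta\to\infty$ as $\vartheta\to\pi/2$. Hence $h_\vartheta=h_\infty$ for some $\vartheta\in(0,\pi/2)$.

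For this orbit $P\to0$ at infinity, because $dP/dr=-N(h)P$. As $r\to0$ we have $h,y=O(r)$, so $A_i$ and $\Phi$ are Lipschitz. They satisfy $D_i(GD_i\Phi)=0$ weakly, together with $\partial_iA_i=0$ and $B_i=GD_i\Phi$. Schauder estimates for the first equation give $\Phi$ a H\"older continuous derivative, and the other two then do the same for $A_i$. Iterating gives smoothness at the origin. By \eqref{bound}, the energy inside radius $r$ is $4\pi(1-P^2)\ip{\varphi}{T_3}$. This proves the following.

\begin{theorem}\label{thm:exist}
Consider a homogeneous model \eqref{normal} in which $G$ and $G^{-1}$ are bounded. For every $\Phi_\infty\in\cart$ and every root with $\nu(\Phi_\infty)>0$, equations \eqref{BPS} have a smooth solution whose Higgs field tends to the gauge orbit of $\Phi_\infty$. Its magnetic flux is $4\pi T_3$, its canonical electric flux is $4\pi cT_3$, and its energy is $4\pi\ip{\Phi_\infty}{T_3}$.
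\end{theorem}

\subsection{BPS dyons: scalar couplings}\label{sec:scalar}

For scalar couplings the exterior derivative of \eqref{I} is $d(\re\sigma)\wedge dZ=0$. The components of $dZ$ are at least three independent one-forms, so
\begin{equation}\label{geodesic}
\re\sigma=\frac{c-H}{(c-H)^2+w^2}=a=\text{constant}.
\end{equation}
For $a=0$ this is the vertical line $H=c$. Otherwise it is a semicircle with endpoints $c$ and $c-1/a$. These are the hyperbolic geodesics of the upper half $\tau$-plane that end at $c$. The semicircle that supersymmetry selects in~\cite{GW,CXL,KKL} is thus already forced by the existence of a Bogomolny system.

By \eqref{roots}, $Z=\lambda\Phi$ with $\lambda^2=G/\im\sigma$, and $Z'^TZ'=\lambda^2$. Now $Z'\Phi=(\lambda+\partial_\Phi\lambda)\Phi$, where $\partial_\Phi$ is the derivative along $\Phi$ itself. So $\partial_\Phi\lambda$ equals $0$ or $-2\lambda$. By continuity from $\Phi=0$ it is $0$, and $\lambda$ is independent of $\Phi$. The homogeneous models with scalar couplings and a Bogomolny system are therefore exactly
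\begin{equation}\label{family}
w=\frac{\mu}{a^2+\mu^2},\qquad H=c-\frac{a}{a^2+\mu^2},\qquad G=\lambda^2\mu,\qquad V=\text{constant},
\end{equation}
with constants $a,c$ and $\lambda\neq0$, and one free invariant function $\mu(\Phi)>0$. With $c=\tan\gamma$ and $\lambda=1/\cos\gamma$, the relation $G=\lambda^2\im\sigma$ is \eqref{MFA2}, and \eqref{BPS} is \eqref{MFA1}. Condition \eqref{geodesic} is additional. It comes from the Bianchi identity \eqref{faraday}, which is written down in~\cite{MFA} but is not imposed on the couplings.

When \eqref{geodesic} fails, equations \eqref{MFA1} are overdetermined, but they might still have special solutions, as suggested for $H=0$ in~\cite{Atmaja}. We now exclude this. Take $\g=\mathfrak{su}(2)$ with $T_a$ orthonormal, and write $\rho=\ip{\Phi}{\Phi}^{1/2}$ and $n=\Phi/\rho$. Consider any smooth solution of
\begin{equation}\label{ab}
E_i=\alpha D_i\Phi,\qquad B_i=\beta D_i\Phi,\qquad D_0\Phi=0,
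\end{equation}
where $\alpha$ and $\beta$ are smooth real functions of $\rho^2$ and $\beta$ has no zeros. At a fixed time, suppose that $\rho\to v>0$ at infinity and that $n$ has nonzero degree on large spheres. Then $\Phi$ has a zero, so the range of $\rho$ contains $[0,v)$.

Suppose that $\alpha$ is not constant on this range. Then $\alpha$ is not constant on $\R^3$, so there is a ball $\mathcal O$ on which $\rho$, $d\rho$ and $d\alpha/d\rho$ are nonzero. On $\mathcal O$, equation \eqref{faraday} gives $d\rho\wedge D\Phi=0$, that is, $d\rho\wedge Dn=0$. The covariant exterior derivative of this is $d\rho\wedge[F,n]=0$, or $\partial_i\rho\,[B_i,n]=0$. By \eqref{ab} this means $\partial_i\rho\,D_in=0$. So $Dn$ vanishes both along and across the level sets of $\rho$, and $Dn=0$ on $\mathcal O$.

We extend this reduction to all of $\R^3$ by unique continuation in a radial gauge, as is done for instantons in~\cite{DK}. Put the origin at the centre of $\mathcal O$ and choose the global gauge $x^iA_i=0$. On $\mathcal O$ the field $n$ is then a constant $n_0$, and the components $A^\perp,\Phi^\perp$ orthogonal to $n_0$ vanish. Since $[n_0,n_0]=0$, the orthogonal part of the magnetic equation is
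\begin{equation}\label{perp}
{*dA^\perp}-d(\beta\Phi^\perp)=O(|A^\perp|+|\Phi^\perp|),
\end{equation}
uniformly on compact sets.

Regard $u=(A^\perp,r\beta\Phi^\perp)$ as a one-form and a function on the unit sphere, depending on $t=\log r$. In the $L^2$ norm of the sphere, \eqref{perp} gives
\[
\|\partial_tu-Lu\|\le C\|u\|,\qquad L(u_1,u_0)=(-{*du_0},\,{*du_1}),
\]
on compact intervals of $t$. Here $*$ and $d$ are those of the sphere, and $L$ is symmetric. We apply the argument of Agmon and Nirenberg~\cite{AN}. Where $u\ne0$, let $\Lambda=(u,Lu)/\|u\|^2$. Then
\[
\partial_t\Lambda=\frac{2\|(L-\Lambda)u\|^2+2(\partial_tu-Lu,(L-\Lambda)u)}{\|u\|^2}\ge-\frac{C^2}{2},\qquad \partial_t\log\|u\|\le\Lambda+C .
\]
If $u\neq0$ on an interval $(t_0,t_1]$, the first inequality bounds $\Lambda$ from above there. The second then bounds $\log\|u\|$ from below, so $u(t_0)\neq0$. Since $u=0$ for small $r$, it follows that $u\equiv0$. But then $\Phi$ is everywhere proportional to $n_0$ and the degree is zero, a contradiction. So $\alpha$ is constant on the range of $\rho$.

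Conversely, let $\alpha$ be constant for $\rho\le v$. Apply the construction of Section~\ref{sec:exist} with $G$ replaced by $|\beta|$, modified to be constant for large $\rho$, and reverse the sign of $\Phi$ if $\beta<0$. This gives a solution of the magnetic equation with $\rho<v$ and degree $\pm1$. With $A_0=-\alpha\Phi$ it solves \eqref{ab}.

For \eqref{MFA1} and \eqref{MFA2} we have $\alpha=\re\sigma/\cos\gamma$. The proof of sufficiency in Theorem~\ref{thm:main} is local in $\Phi$, so the solution just constructed also solves the field equations. We have proved the following.

\begin{theorem}\label{thm:scalar}
Let $w>0$ and $H$ be smooth functions of $\rho^2$, let $\cos\gamma\neq0$, and let $G$ be given by \eqref{MFA2}. Equations \eqref{MFA1} have a smooth solution with $\rho\to v>0$ at infinity and nonzero magnetic charge if and only if, for $0\le\rho\le v$, the point $H+\ii w$ stays on one hyperbolic geodesic ending at $\tan\gamma$. In that case there is a finite-energy solution of unit charge which solves the field equations.
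\end{theorem}

If $H=H_0\neq\tan\gamma$ is constant, the constancy of $\alpha$ forces $w$, and hence $G$, to be constant on the range of $\rho$. Every magnetically charged solution of \eqref{MFA1} is then an ordinary BPS dyon, whatever its charge and symmetry. For $H_0=0$ this extends the negative result of~\cite{Atmaja}, for the stress-free dyon equations found there, from the Julia-Zee ansatz to all configurations. Generalized dyons with scalar couplings do exist, by \eqref{family} with $a\neq0$, but they require a varying $\theta$-term.

\subsection{BPS dyons: matrix couplings}

It was suggested in~\cite{MFA} that a varying $H$ could divide the electric field of a dyon into positive, zero and negative regions. With scalar couplings no Bogomolny system allows this, even if $H$ depends on position. Indeed \eqref{geodesic} gives $E_i=(a/\im\sigma)B_i$, and the factor has a fixed sign.

With matrix couplings it is possible. Setting $G=1$ in \eqref{normal} gives
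\begin{equation}\label{exact}
w=\left(1+U''^2\right)^{-1},\qquad H=c-U''\left(1+U''^2\right)^{-1},\qquad G=1,\qquad V=0 .
\end{equation}
Equation \eqref{mag} is now the ordinary Bogomolny equation $B_i=D_i\Phi$. So every ordinary monopole, of any charge~\cite{JT}, becomes an exact dyon of \eqref{exact} with $A_0=-\nabla U(\Phi)$.

For $SU(2)$, $U$ is any smooth even function of $\rho$, and
\begin{equation}
E_i=\frac{d^2U}{d\rho^2}\,(\partial_i\rho)\,n+\frac{dU}{d\rho}\,D_in .
\end{equation}
On the Prasad-Sommerfield monopole, $\rho=v\coth(vr)-1/r$ increases from $0$ to $v$. Choose $U$ constant on an interval $[\rho_1,\rho_2]\subset(0,v)$, with positive second derivative just below $\rho_1$ and negative second derivative just above $\rho_2$. The whole non-Abelian electric field then vanishes on a shell of finite thickness, and $\ip{n}{E_i}\hat x^i$ has opposite signs on its two sides.

\subsection{BPS dyons: the number of charge ratios}

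Call $c$ \emph{admissible} if the model has a Bogomolny system with $\Pi_i=cB_i$. In the ordinary model every real $c$ is admissible. Suppose that a model has three distinct admissible values $c_1,c_2,c_3$. We fix $x$, work at regular $\Phi\in\cart$, and choose signs as in \eqref{roots}.

For all real $c$ define $z_\nu(c)=\nu(\Phi)\sqrt{G_\nu/w_\nu}\,|c-\tau_\nu|$. Its square is a quadratic polynomial in $c$. At admissible values, \eqref{roots} reads $\nu(Z)=z_\nu$ and $\nu(Y)=\partial_cz_\nu$. If $\nu$, $\nu'$ and $\nu+\nu'$ are roots, then $z_\nu+z_{\nu'}-z_{\nu+\nu'}$ has a double zero at each $c_j$. This function is a factor of
\[
4z_\nu^2z_{\nu'}^2-\left(z_{\nu+\nu'}^2-z_\nu^2-z_{\nu'}^2\right)^2,
\]
with a cofactor smooth in $c$. The displayed polynomial has degree at most four and three double zeros, so it vanishes identically. Then $|c-\tau_\nu|^2|c-\tau_{\nu'}|^2$ is the square of a polynomial, which forces $\tau_\nu=\tau_{\nu'}$. By (C4), all $\tau_\nu$ equal one function $\tau_*(\Phi)$. For $SU(2)$ this step is not needed.

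It follows from \eqref{roots} that, at the three admissible values,
\begin{equation}\label{ZY}
Z=f\Psi,\qquad Y=(\partial_cf)\Psi,\qquad f=|c-\tau_*|,
\end{equation}
where $\Psi(\Phi)\in\cart$ is nonzero and independent of $c$. We use \eqref{ZY} to define $Z$ and $Y=\partial_cZ$ for all real $c$. Restrict all matrices to $\cart$, and let $\nabla$ be the gradient on $\cart$. By \eqref{sigma}, \eqref{I} and \eqref{II}, at $c=c_j$ we have
\begin{align}
Z'G^{-1}Z'^T&=w+(c-H)w^{-1}(c-H),\label{ZZ}\\
Y'G^{-1}Z'^T&=w^{-1}(c-H).\label{YZ}
\end{align}

First subtract from \eqref{YZ} its transpose. With $\Psi\wedge\zeta=\Psi\zeta^T-\zeta\Psi^T$, the result is
\[
\Psi\wedge\Psi'G^{-1}\big(f\,\nabla\partial_cf-\partial_cf\,\nabla f\big)=Hw^{-1}-w^{-1}H .
\]
The right side does not depend on $c$. The bracket equals $f^2\nabla\re(c-\tau_*)^{-1}=\re(\chi_c\nabla\tau_*)$, where $\chi_c=(c-\bar\tau_*)/(c-\tau_*)$. The three numbers $\chi_{c_j}$ are distinct points of the unit circle, so their differences span $\mathbb C$ over $\R$. Therefore $\Psi'G^{-1}\nabla\tau_*$ is a complex multiple of $\Psi$. The same is then true of $Z'G^{-1}\nabla\tau_*$, since $Z'=f\Psi'+\Psi(\nabla f)^T$. At $c=c_1$ the matrix $Z'$ is real and invertible. Hence $\nabla\tau_*$ is a complex multiple of a real vector.

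Next multiply the difference of the two sides of \eqref{ZZ} by $f^2$. Since $fZ'=f^2\Psi'+\frac12\Psi(\nabla f^2)^T$ is quadratic in $c$, the result is a matrix polynomial of degree at most four. By \eqref{ZZ} and the symmetric part of \eqref{YZ}, it has a double zero at each $c_j$. It therefore vanishes for all complex $c$. At $c=\tau_*$ we have $f^2=0$ and $\nabla f^2=-(\tau_*-\bar\tau_*)\nabla\tau_*$, which leaves
\[
(\nabla\tau_*)^TG^{-1}\nabla\tau_*=0 .
\]
Since $\nabla\tau_*$ is a multiple of a real vector and $G>0$, we conclude that $\nabla\tau_*=0$.

Equation \eqref{YZ} now reads $(c_j-\re\tau_*)\Psi'G^{-1}\Psi'^T=w^{-1}(c_j-H)$. So $\Psi'G^{-1}\Psi'^T=w^{-1}$ and $H=\re\tau_*$ on $\cart$. Then \eqref{ZZ} gives $w=\im\tau_*$ on $\cart$. Thus $\tau$ is a multiple $\tau_*(x)$ of the identity on all of $\g$. Finally, the derivation of \eqref{geodesic} uses only that $\tau$ is scalar. It gives $\re(\chi_{c_j}\partial_i\tau_*)=0$ for $j=1,2,3$, so $\tau_*$ is constant. By \eqref{II}, the Lagrangian written in terms of $Z$ then has constant scalar couplings and no potential, up to a total derivative.

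\begin{theorem}\label{thm:three}
If the model \eqref{L}, subject to \eqref{bounded}, has three admissible values of $c$, then up to a redefinition of the Higgs field and a total derivative it is the ordinary YMH model with a constant $\theta$-term and zero potential. Every other model has at most two admissible values.
\end{theorem}

Each of the numbers $0$, $1$ and $2$ occurs for every $\g$. By \eqref{geodesic}, scalar couplings that lie on no geodesic have no admissible value. The models with $H=V=0$ and nonconstant scalar $w=1/G$ admit only $c=0$. For two values, take an invariant function with nonconstant Hessian $0<U''<1$, and set
\begin{equation}
H=V=0,\qquad w=\left((U'')^{-1}-1\right)^{1/2},\qquad G=w(1+w^2)^{-1}.
\end{equation}
For $c=\pm1$ we get $\sigma=\pm U''+\ii G$, so both values are admissible with $Z=\Phi$. By Theorem~\ref{thm:three} there are no others. This model has no $\theta$-term, and it has Bogomolny systems for dyons but none for monopoles.

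\section{Conclusions and Outlooks}

We have determined all Bogomolny systems of the model \eqref{L} under assumption \eqref{bounded}. In terms of $\sigma=(c-\tau)^{-1}$ and a suitable Higgs variable, one exists exactly when $\re\sigma$ is a Hessian, $\im\sigma$ is the scalar metric, and there is no potential. The linear form of the equations, the energy bound and the pointwise Witten relation are all consequences of consistency.

For scalar couplings the second condition is the relation \eqref{MFA2} of~\cite{MFA}, and the first confines $H+\ii w$ to a geodesic. Theorem~\ref{thm:scalar} shows that this extra condition is needed for even one magnetically charged solution. Matrix couplings allow more, including dyons without a $\theta$-term and electric fields that change sign. However, a continuous family of BPS charge ratios exists only in the ordinary model.

The classification assumes smooth positive kinetic couplings, one adjoint scalar, and first-order equations that are solved for the field strength with $D_0\Phi=0$. It does not cover couplings that are singular at $\Phi=0$, or overdetermined systems other than \eqref{ab}. It would be interesting to treat several scalars, where electric and magnetic charges need not be parallel. In the quantum theory the fluxes of $\Pi_i$ and $B_i$ are both quantized, so $c$ must be rational in suitable units, as observed for Janus theories in~\cite{KKL}. Theorem~\ref{thm:three} then suggests that the BPS states of a generalized model occupy at most two lines in the $SU(2)$ charge lattice. We have not studied this question.

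\begin{thebibliography}{99}
\bibitem{Schwinger} J.~Schwinger, \emph{A magnetic model of matter}, Science \textbf{165} (1969) 757.
\bibitem{JZ} B.~Julia and A.~Zee, \emph{Poles with both magnetic and electric charges in non-Abelian gauge theory}, Phys. Rev. D \textbf{11} (1975) 2227.
\bibitem{tHooft} G.~'t~Hooft, \emph{Magnetic monopoles in unified gauge theories}, Nucl. Phys. B \textbf{79} (1974) 276.
\bibitem{Polyakov} A.~M.~Polyakov, \emph{Particle spectrum in quantum field theory}, JETP Lett. \textbf{20} (1974) 194.
\bibitem{PS} M.~K.~Prasad and C.~M.~Sommerfield, \emph{Exact classical solution for the 't~Hooft monopole and the Julia-Zee dyon}, Phys. Rev. Lett. \textbf{35} (1975) 760.
\bibitem{Bogomolny} E.~B.~Bogomolny, \emph{Stability of classical solutions}, Sov. J. Nucl. Phys. \textbf{24} (1976) 449.
\bibitem{Witten} E.~Witten, \emph{Dyons of charge $e\theta/2\pi$}, Phys. Lett. B \textbf{86} (1979) 283.
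\bibitem{Casana} R.~Casana, M.~M.~Ferreira~Jr. and E.~da~Hora, \emph{Generalized BPS magnetic monopoles}, arXiv:1210.3382.
\bibitem{FM} L.~A.~Ferreira and H.~Malavazzi, \emph{A generalised self-duality for the Yang-Mills-Higgs system}, arXiv:2106.16182.
\bibitem{SM} F.~R.~da~Silva and A.~Mohammadi, \emph{Generalized BPS magnetic monopoles in inhomogeneous Yang-Mills-Higgs models}, arXiv:2604.20584.
\bibitem{AP} A.~N.~Atmaja and I.~Prasetyo, \emph{BPS equations of monopole and dyon in $SU(2)$ Yang-Mills-Higgs model, Nakamula-Shiraishi models, and their generalized versions from the BPS Lagrangian method}, arXiv:1803.06122.
\bibitem{Atmaja} A.~N.~Atmaja, \emph{Are there BPS dyons in the generalized $SU(2)$ Yang-Mills-Higgs model?}, Eur. Phys. J. C \textbf{82} (2022), arXiv:2002.09123.
\bibitem{MFA} Mulyanto, E.~S.~Fadhilla and A.~N.~Atmaja, \emph{On BPS equations of generalized $SU(2)$ Yang-Mills-Higgs model with scalars-dependent coupling $\theta$-term}, arXiv:2504.06635.
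\bibitem{CRU} G.~Chalmers, M.~Ro\v{c}ek and R.~von~Unge, \emph{Monopoles in quantum corrected $N=2$ super Yang-Mills theory}, arXiv:hep-th/9612195.
\bibitem{GW} D.~Gaiotto and E.~Witten, \emph{Janus configurations, Chern-Simons couplings, and the theta-angle in $N=4$ super Yang-Mills theory}, arXiv:0804.2907.
\bibitem{CXL} B.~Chen, Z.-B.~Xu and C.-Y.~Liu, \emph{Note on generalized Janus configurations}, arXiv:0811.3482.
\bibitem{KKL} C.~Kim, E.~Koh and K.-M.~Lee, \emph{Janus and multifaced supersymmetric theories II}, arXiv:0901.0506.
\bibitem{Moser} J.~Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961) 577.
\bibitem{Bais} F.~A.~Bais, \emph{Charge-monopole duality in spontaneously broken gauge theories}, Phys. Rev. D \textbf{18} (1978) 1206.
\bibitem{DK} S.~K.~Donaldson and P.~B.~Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press (1990), Section 4.3.
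\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967) 207.
\bibitem{JT} A.~Jaffe and C.~Taubes, \emph{Vortices and Monopoles}, Birkh\"auser (1980).
\end{thebibliography}

\end{document}
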